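# Blowing down the A-D-E matrix model geometries with norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrari's construction attaches a smooth Calabi–Yau threefold to a matrix model superpotential. Curto identified the blow-downs of these threefolds for the Intriligator–Wecht potentials $A_k$, $D_{k+2}$ and $E_7$. We give a short proof of her theorem that can be checked by hand. After adjoining a square root or a cube root of one global function, the $D_{k+2}$ and $E_7$ equations become the multiplicativity of the norm, and each blow-down map is inverted by a single division. The proof also shows that the four coordinates generate all global regular functions, and it determines the exceptional sets and lengths.

## 1. Introduction

The Dijkgraaf–Vafa correspondence relates matrix models to string theory on Calabi–Yau threefolds. Ferrari [5] made the geometric side explicit. To a two-matrix potential $W(x,y)$ he associates a threefold $\widehat{\mathcal M}$, glued from two copies of $\mathbb C^3$ with coordinates $(\beta,v_1,v_2)$ and $(\gamma,w_1,w_2)$ by

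$$\beta=\gamma^{-1},\qquad v_1=\gamma^{-1}w_1,\qquad v_2=\gamma^3w_2+\partial_{w_1}E(\gamma,w_1).\tag{1}$$

Here $W$ is the residue of $\gamma^{-3}E(\gamma,x+\gamma y)$ at $\gamma=0$. In our examples the equations $v_1=v_2=0$ and $w_1=w_2=0$ define a curve $C\cong\mathbb P^1$. The problem is to find the singular space $\mathcal M_0$ obtained by collapsing it.

By a *blow-down* of $C$ we mean a proper birational morphism $\pi:\widehat{\mathcal M}\to\mathcal M_0$ onto a normal affine variety, having $C$ as a set-theoretic fibre. The coordinate ring of $\mathcal M_0$ is then the ring of all global regular functions on $\widehat{\mathcal M}$, so the blow-down is unique. Its *length* is the length of the scheme-theoretic fibre at the generic point of $C$. Katz and Morrison [9] showed that this invariant divides the irreducible small resolutions of Gorenstein threefold singularities into six types.

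Intriligator and Wecht [8] found an A-D-E list of superpotentials by field-theoretic arguments. The main result of Curto's thesis [3, Theorem 2] identifies the geometries belonging to three entries of that list.

**Theorem 1.** *Let $k\ge1$, and let $\widehat{\mathcal M}$ be given by (1) and a row of the table. Then $C$ has a blow-down $\pi=(X,Y,Z,T)$ onto the hypersurface $\mathcal M_0=\{f=0\}\subset\mathbb C^4$, with $\pi^{-1}(0)=C$. The map $\pi$ is an isomorphism over the smooth locus of $\mathcal M_0$.*

| type | $W(x,y)$ | $\partial_{w_1}E$ | $f$ |
|---|---|---|---|
| $A_k$ | $\frac1{k+1}x^{k+1}+\frac12y^2$ | $\gamma^2w_1^k+w_1$ | $XY-T(Z^k-T)$ |
| $D_{k+2}$, $k$ even | $\frac1{k+1}x^{k+1}+xy^2$ | $\gamma^2w_1^k+w_1^2$ | $X^2-Y^2Z+T(Z^{k/2}-T)^2$ |
| $D_{k+2}$, $k$ odd | $\frac1{k+1}x^{k+1}+xy^2$ | $\gamma^2w_1^k+w_1^2$ | $X^2-Y^2Z-T(Z^k-T^2)$ |
| $E_7$ | $\frac13y^3+yx^3$ | $\gamma^{-1}w_1^2+\gamma w_1^3$ | $X^2-Y^3+Z^5+3TYZ^2+T^3Z$ |

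**Corollary.** *The length is $1$ for $A_k$ and $D_3$, $2$ for $D_{k+2}$ with $k\ge2$, and $3$ for $E_7$. For $A_k$, and for $D_{k+2}$ with $k$ odd, $\pi$ is a small resolution of an isolated singularity. In the remaining cases it contracts a divisor onto a curve.*

The thesis describes all of these resolutions as small. Its equations are correct, but that description fails for $D_{k+2}$ with $k$ even and for $E_7$. In those cases $C$ cannot be contracted by itself, even locally (see the end of Section 2).

**Earlier work.** The $D_{k+2}$ contraction is due to Laufer [10] for odd $k$, and Ferrari [5] gave formulas covering the $A$ and $D$ series. Curto finds global functions by a Gröbner basis search, conjectures that they generate, and checks each hypersurface by blowing it up again. In type $D$ her check uses a deformed $4\times4$ matrix factorization and a Grassmannian blow-up, with separate computations for the two parities of $k$. Curto and Morrison [4], following Reid, describe length 2 flops by a quadratic form of square discriminant, a relative of the quadratic norm used below.

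The divisorial behaviour is also known. Brown and Wemyss treat type $D$ in [1]. In [2] they study the $E_7$ hypersurface above, in other coordinates, and show that blowing up its singular curve gives a crepant resolution of length 3. Pan [11, Proposition 4.11] starts from the glued $E_7$ threefold, proves that its affinization is projective and birational, and exhibits a family of contracted curves.

**The approach.** Our four functions are Curto's, up to renaming. What is new here is their derivation from one element $u$ of a cyclic extension of the function field:

$$\begin{array}{llll}
D_{k+2}:&\theta^2=Z,& u=v_1+\beta\theta,& X+Y\theta=u\,(\theta^k-T);\\[3pt]
E_7:&\theta^3=Z,& u=v_2+v_1\theta+\beta\theta^2,& Y-T\theta-Z\theta^2=X/u,\quad X=\operatorname{Norm}(u).
\end{array}$$

In each line, taking norms gives the equation $f=0$, and solving for $u$ gives the inverse map. A standard normality argument then finishes the proof. No computer search, matrix factorization or blow-up is needed.

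Section 2 gives the normality argument. Sections 3, 4 and 5 apply it to the three types, proving Theorem 1 and the Corollary. Section 6 is a supplement on Curto's four 'hat' geometries, and Section 7 poses a question.

## 2. Blow-downs from global holomorphic functions

Call a function on $\widehat{\mathcal M}$ *global* if it is a polynomial in each chart. We use three textbook facts.

- **Normality.** A hypersurface whose singular locus has codimension at least two is normal, both algebraically and analytically ([7, II.8.23], [6]).
- **Zariski's Main Theorem.** A proper birational morphism $\pi$ onto a normal variety satisfies $\pi_*\mathcal O=\mathcal O$, has connected fibres, and is an isomorphism over the open set where its fibres are finite. We need only the projective case [7, III.11].
- **Riemann extension.** On a normal complex space, holomorphic functions extend across closed analytic sets of codimension at least two [6, Chapter 7].

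**Proposition 1.** *Let $X,Y,Z,T$ be global functions satisfying an irreducible equation $f=0$, and let $\pi:\widehat{\mathcal M}\to\mathcal M_0=\{f=0\}$ be the resulting map. Assume:*

*(a) $\beta,v_1,v_2$ lie in the field $\mathbb C(X,Y,Z,T)$;*

*(b) $v_1,v_2$ are integral over $\mathbb C[\beta,X,Y,Z,T]$, and $w_1,w_2$ are integral over $\mathbb C[\gamma,X,Y,Z,T]$;*

*(c) the singular locus $\Sigma$ of $\mathcal M_0$ has dimension at most one.*

*Then $\mathcal M_0$ is normal, $\pi$ is projective and birational, and $\pi_*\mathcal O=\mathcal O$ for both regular and holomorphic functions. Moreover, $\pi$ is an isomorphism over $\mathcal M_0\setminus\Sigma$, and its fibre over each point of $\Sigma$ is a connected curve.*

*Proof.* Condition (b) says, chart by chart, that $(\beta,\pi):\widehat{\mathcal M}\to\mathbb P^1\times\mathcal M_0$ is finite. So $\pi$ is projective, with fibres of dimension at most one. It is birational by (a), and $\mathcal M_0$ is normal by (c).

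Zariski's Main Theorem now applies. Let $B\subset \mathcal M_0$ be the closed set over which the fibres are curves, so that $\pi$ is an isomorphism away from $B$. Since $\dim\pi^{-1}(B)\le2$, we have $\dim B\le1$. Riemann extension across $B$ gives the statement about holomorphic functions.

It remains to show that $B=\Sigma$. Smoothness of $\widehat{\mathcal M}$ gives $\Sigma\subset B$. For the converse, consider the nowhere vanishing form

$$\Omega=d\beta\wedge dv_1\wedge dv_2=-\,d\gamma\wedge dw_1\wedge dw_2 .$$

Near a smooth point $p\in\mathcal M_0$, it descends to the complement of $B$ and then extends to a holomorphic form $\Omega_0$. Since $\pi^*\Omega_0=\Omega$, the Jacobian of $\pi$ is nonzero along $\pi^{-1}(p)$. That fibre is therefore finite, and $p\notin B$. ∎

Every $f$ in the table is irreducible. The first is linear in $X$ with coprime coefficients. The others have the form $X^2-g$, where the leading term of $g$ in $Y$ is $ZY^2$ or $Y^3$, so $g$ is not a square.

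**Remark.** Suppose also that $\pi^{-1}(0)=C$. By properness, every neighbourhood of $C$ contains $\pi^{-1}(G)$ for some neighbourhood $G$ of $0$, and holomorphic functions on $\pi^{-1}(G)$ descend to $G$. Hence any holomorphic map defined near $C$ that sends $C$ to a point factors through $\pi$ near $C$. In particular, it also contracts all nearby fibres of $\pi$.

**Notation.** We write $J$ for the ideal $(X,Y,Z,T)$ in the local ring at the generic point of $C$, and $h$ for the polynomial

$$h(a,b)=\frac{a^k-b^k}{a-b}.$$

## 3. Length 1: the case $A_k$

This case needs no field extension, but it is the model for the next one.

**The resolved geometry.** Here $v_2=\gamma^3w_2+\gamma^2w_1^k+w_1$.

**Global holomorphic functions.** Put

$$Z=v_2,\qquad X=\beta v_2-v_1,\qquad T=\beta X,\qquad Y=\beta(Z^k-T).$$

These are global, because in the second chart

$$T=\gamma w_2+w_1^k,\qquad X=\gamma T,\qquad Z=w_1+\gamma^2T,\qquad Y=\gamma T\,h(Z,w_1)-w_2 .$$

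**The singular geometry.** The definitions give $XY=T(Z^k-T)$. At a singular point we have $X=Y=0$ and $Z^k=2T$, so the equation forces $T=Z=0$. Thus $\Sigma=\{0\}$, which gives (c).

**The blow-down.** We have $\beta=T/X$ and

$$v_1=\beta Z-X,\qquad v_2=Z,\qquad w_1=Z-\gamma^2T,\qquad w_2=\gamma T\,h(Z,w_1)-Y.$$

This proves (a) and (b). Since $X,Y,Z,T$ vanish on $C$, it also shows that $\pi^{-1}(0)=C$ and $J=(w_1,w_2)$. Proposition 1 applies, and the length is $1$. ∎

## 4. Length 2: the case $D_{k+2}$

One computation covers both parities of $k$.

**The resolved geometry.** Here $v_2=\gamma^3w_2+\gamma^2w_1^k+w_1^2$. This gives two global functions at once:

$$T=\beta^2v_2-v_1^2=\gamma w_2+w_1^k,\qquad Z=v_2=w_1^2+\gamma^2T.\tag{2}$$

**Global holomorphic functions.** Adjoin $\theta=\sqrt Z$ to the function field of $\widehat{\mathcal M}$. As $Z=v_2$ is not a square, $1,\theta$ is a basis of the extension. The element $u=v_1+\beta\theta$ has norm $-T$. Define polynomials $X,Y$ in the first chart by

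$$X+Y\theta=u\,(\theta^k-T).\tag{3}$$

In the second chart,

$$u=\gamma^{-1}(\theta+w_1),\qquad \theta^k-T=(\theta-w_1)\,h(\theta,w_1)-\gamma w_2 .$$

Multiplying, and using $\theta^2-w_1^2=\gamma^2T$, we get

$$X+Y\theta=\gamma T\,h(\theta,w_1)-w_2(w_1+\theta).\tag{4}$$

No pole remains, so $X$ and $Y$ are global.

**The singular geometry.** Taking norms in (3) gives

$$X^2-Y^2Z+g(Z,T)=0,\qquad g=T\,(T-\theta^k)\,(T-(-\theta)^k).$$

For $k$ even, $g=T(Z^{k/2}-T)^2$. For $k$ odd, $g=-T(Z^k-T^2)$. These are the two equations in the table.

At a singular point, $X=YZ=0$. Hence $g=\partial_Tg=0$, that is, $T$ is a multiple root of the cubic $g$. For $k$ odd this means $Z=T=0$, and for $k$ even it means $T=Z^{k/2}$. In either case $\partial_Zg=0$, so the last condition $\partial_Zf=0$ becomes $Y=0$. Therefore

$$\Sigma=\{0\}\quad(k\text{ odd}),\qquad \Sigma=\{X=Y=0,\ T=Z^{k/2}\}\quad(k\text{ even}),$$

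which gives (c).

**The blow-down.** By (3),

$$v_1+\beta\theta=\frac{X+Y\theta}{\theta^k-T}.$$

Comparing coefficients of $1$ and $\theta$, and recalling that $v_2=Z$, proves (a).

Let $h_1\in\mathbb C[Z,w_1]$ be the coefficient of $\theta$ when $h(\theta,w_1)$ is written in the basis $1,\theta$. Then (2) and (4) give

$$v_1^2=\beta^2Z-T,\qquad v_2=Z,\qquad w_1^2=Z-\gamma^2T,\qquad w_2=\gamma Th_1-Y.$$

These monic equations prove (b). They also show that $\pi^{-1}(0)\subset C$ and that $w_1^2,w_2\in J$.

For $k\ge2$, equations (2) and (4) put all four functions in $(w_1^2,w_2)$, so $J=(w_1^2,w_2)$. For $k=1$ they give $J=(w_1,w_2)$. In both cases $\pi^{-1}(0)=C$. Proposition 1 applies, and the length is $2$ for $k\ge2$ and $1$ for $k=1$. ∎

## 5. Length 3: the case $E_7$

We now use a cube root in place of the square root.

**The resolved geometry.** Here $v_2=\gamma^3w_2+\gamma w_1^3+\gamma^{-1}w_1^2$. Multiplying by $\beta$ gives the global function

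$$Z=\beta v_2-v_1^2=\gamma^2w_2+w_1^3.\tag{5}$$

**Global holomorphic functions.** Adjoin $\theta=\sqrt[3]Z$. The quadric $Z$ is not a cube, so $1,\theta,\theta^2$ is a basis of the extension. Let a prime denote the automorphism $\theta\mapsto e^{2\pi i/3}\theta$. For $a=a_0+a_1\theta+a_2\theta^2$ we have the classical adjoint and norm formulas

$$\begin{aligned}
a'a''&=(a_0^2-a_1a_2Z)+(a_2^2Z-a_0a_1)\,\theta+(a_1^2-a_0a_2)\,\theta^2,\\
aa'a''&=a_0^3+a_1^3Z+a_2^3Z^2-3a_0a_1a_2Z .
\end{aligned}\tag{6}$$

Put

$$u=v_2+v_1\theta+\beta\theta^2,\qquad s=u'u'',\qquad X=uu'u''.$$

The key point is that the coefficient of $\theta^2$ in $s$ is $v_1^2-\beta v_2=-Z$. So we may write

$$s=Y-T\theta-Z\theta^2 .$$

Using $v_2=\gamma Z+\gamma^{-1}w_1^2$ and (5), we find that the two new coefficients are global:

$$\begin{aligned}
T&=v_1v_2-\beta^2Z=w_1Z-w_2,\\
Y&=v_2^2-\beta v_1Z=\gamma^2Z^2+2w_1^2Z-w_1w_2 .
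\end{aligned}\tag{7}$$

**The singular geometry.** Since $s'=u''u$ and $s''=uu'$, we have

$$ss's''=X^2,\qquad s's''=Xu.\tag{8}$$

By (6), the first identity reads

$$X^2=Y^3-T^3Z-Z^5-3TYZ^2,$$

which is the equation in the table. It also shows that $X$ is global, since a rational function whose square is a polynomial is itself a polynomial.

We next find $\Sigma$. Where $Z=0$, the derivatives of $f$ in $X,Y,Z$ are $2X,\,-3Y^2,\,T^3$, so only the origin is singular.

Where $Z\neq0$, choose a local branch of $\theta$. Then $Y,\,-T\theta,\,-\theta^5$ are local coordinates on $(Y,Z,T)$-space, and hence so are their independent linear combinations $s,s',s''$. The hypersurface $X^2=ss's''$ is singular exactly where $X$ and two of the three factors vanish. Choose the branch so that these factors are $s'$ and $s''$. Their vanishing means $Y=-T\theta=-\theta^5$. Thus

$$\Sigma=\{(X,Y,Z,T)=(0,-t^5,t^3,t^4):t\in\mathbb C\},$$

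which gives (c).

**The blow-down.** The second identity in (8) says

$$v_2+v_1\theta+\beta\theta^2=s's''/X,$$

and comparing coefficients proves (a). From (5) and (7),

$$\begin{aligned}
w_1^3+\gamma^2Zw_1&=Z+\gamma^2T,&\qquad w_2&=w_1Z-T,\\
v_1^3+Zv_1&=\beta^3Z+\beta T,&\qquad v_2^2&=Y+\beta v_1Z,
\end{aligned}$$

where the second cubic is the first divided by $\gamma^3$. These monic equations prove (b). They also show that $\pi^{-1}(0)\subset C$ and that $w_1^3,w_2\in J$.

Conversely, (5) and (7) put $Y,Z,T$ in $(w_1^3,w_2)$, and $X=us=v_2Y-v_1Z^2-\beta TZ$ lies in the ideal they generate. Hence $J=(w_1^3,w_2)$ and $\pi^{-1}(0)=C$. Proposition 1 applies, and the length is $3$. ∎

This completes the proof of Theorem 1. The Corollary follows from the computed ideals $J$ and singular loci $\Sigma$, because the fibres of $\pi$ are curves exactly over $\Sigma$.

## 6. The 'hat' cases

Curto also identifies four degenerate geometries [3, Theorem 3]. They play no part in the proof above, but can be recovered quickly.

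**Theorem 2.** *For the following perturbations, the spectrum of the ring of global functions on $\widehat{\mathcal M}$ is as listed.*

| type | $\partial_{w_1}E$ | $\mathcal M_0$ |
|---|---|---|
| $\widehat O$ | $0$ | $\mathbb C^3/\mathbb Z_3$ |
| $\widehat A$ | $\gamma^2w_1$ | $\mathbb C\times\mathbb C^2/\mathbb Z_2$ |
| $\widehat D$ | $\gamma w_1^2$ | $X^2+Y^2Z-T^3=0$ |
| $\widehat E$ | $\gamma^2w_1^2$ | $\{ad=b^4-c^2\}/\mathbb Z_2$ |

*The groups act by scalars.*

**The cases $\widehat A$ and $\widehat D$.** Exchange the two charts and change the signs of $v_2$ and $w_2$. The perturbations become $w_1$ and $w_1^2$. The constructions of Sections 3 and 4, and their proofs of (a) and (b), now apply with $w_1^k$, $Z^k$, $\theta^k$ and $h$ replaced by zero. They give the irreducible equations

$$XY+T^2=0,\qquad X^2-Y^2Z+T^3=0 .$$

Both hypersurfaces are singular exactly along the $Z$-axis, so Proposition 1 applies. The first is $\mathbb C\times\mathbb C^2/\mathbb Z_2$. The second takes the listed form on changing the signs of $Z$ and $T$.

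**The cases $\widehat O$ and $\widehat E$.** We use Curto's parametrizations. For $\widehat O$, let $V=\mathbb C^3$ with coordinates $a,b,c$, and let $n=3$. For $\widehat E$, let $V=\{ad=b^4-c^2\}$ and $n=2$. In both cases $V$ is normal and $L=\{a=b=0\}\subset V$ is a line. Set

$$(\beta,v_1,v_2)=(b/a,\ c/a,\ a^n),\qquad (\gamma,w_1)=(a/b,\ c/b),$$

with $w_2=b^3$ for $\widehat O$ and $w_2=d/b$ for $\widehat E$. These formulas satisfy (1) and define a dominant $\mathbb Z_n$-invariant morphism $V\setminus L\to\widehat{\mathcal M}$. Pulling back and extending across $L$ embeds the ring of global functions in $\mathbb C[V]^{\mathbb Z_n}$.

That invariant ring is generated by the monomials of degree $n$. Each is $a^n$ times a monomial in the ratios of the coordinates to $a$, and also $b^n$ times a monomial in their ratios to $b$. These factors are polynomials in the first and second chart respectively. For $\widehat E$ this uses $d/a=\beta^4v_2-v_1^2$ and $b^2=\gamma w_2+w_1^2$. So every generator is global, and the embedding is onto. ∎

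## 7. Future directions

In lengths 2 and 3, the blow-down became transparent after a field extension whose degree equals the length. Brown and Wemyss [2] list gluings of the form (1) that give flops of every length up to six, and they note how unwieldy the equations of the contracted spaces are. Can those equations also be written compactly as norm identities, using extensions that need not be cyclic?
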